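\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\boldsymbol{F}}
\newcommand{\Star}{\mathbf{Star}}
\newcommand{\FStar}{\mathbf{FStar}}
\newcommand{\Mult}{\mathbf{Mult}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\PP}{$(\mathrm{P})$}
\newcommand{\PPlus}{$(\mathrm{P}^{+})$}
\newcommand{\PMax}{$(\square)$}
\newcommand{\claim}[2]{\smallskip\noindent\textbf{Claim #1.} \textsl{#2}\par}

\begin{document}

\title{THE STAR OPERATIONS OF A PULLBACK:\\ CLASSIFICATION AND FINITENESS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a nonzero ideal of an integral domain $T$ and let $R$ be the preimage in $T$ of a subring $D$ of $T/M$. Fontana and Park characterized the star operations on $R$ that arise by glueing a star operation on $D$ to one on $T$. In this paper we parametrize all the star operations on $R$, and we make the parametrization explicit when $M$ is maximal and $T_M$ is a valuation domain. We find necessary and sufficient conditions for every star operation to be glued, and for the liftings in D.~F. Anderson's problem on ``$D+M$'' rings to be unique. When $M$ is maximal and $D\neq T/M$, we determine exactly when $R$ has finitely many star operations, and we count them if $D$ is infinite.
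\end{abstract}

\section{Introduction and preliminary results}

Star operations go back to Krull and are now a basic part of multiplicative ideal theory; see \cite[Section 32]{G} for the classical material and \cite{OM} for semistar operations. Interest has gradually extended from particular operations, such as $v$ and $t$, to the whole ordered set $\Star(R)$ of star operations on a domain $R$. The question of when this set is finite has been answered for integrally closed domains \cite{HMP14} and for local Noetherian domains with infinite residue field \cite{HMP12,HP}.

Pullbacks, beginning with the ``$D+M$'' rings, supply most of the examples in the subject. D.~F. Anderson \cite{A} asked whether every star operation on $D$ is induced by one on $D+M$. Fontana and Park \cite{FP} proved that it is, for a much larger class of pullbacks $R\subseteq T$ with residue rings $D\subseteq k$. They glued star operations on $D$ and on $T$, and their main theorem \cite[Theorem 2.18]{FP} parametrizes the operations obtained in this way. They also showed by examples that the identity or the $v$--operation of $R$ may fail to be among them.

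The whole of $\Star(R)$ has since been described in cases where $T$ is a valuation domain or a principal ideal domain. These are the pseudo-valuation domains (Park \cite{P}, Spirito \cite{S19}), the Pr\"ufer domains with a nonzero prime inside the Jacobson radical (Houston, Mimouni and Park \cite[Lemmas 2.3 and 2.4]{HMP14}, Spirito \cite[Section 2]{S20}), and the one-dimensional local Noetherian domains with finite normalization (Spirito \cite{S21}). Finite type operations on some pullbacks are studied by Kadri and Mimouni \cite{KM}. Here $T$ will be an arbitrary domain.

In Section 2 we show that a star operation on any pullback amounts to a closure operation $\star$ on the ideals of $T$ together with compatible closure operations on the $k$--modules $J/(JM)^\star$ (Theorem \ref{th:patch}). The idea is that of Milnor patching \cite[\S 2]{Mi}. If $M$ is maximal and $T_M$ is a valuation domain, the second datum is just an order-preserving map between two explicit ordered sets (Theorem \ref{th:val}); parameters of this kind were used for semilocal Pr\"ufer domains in \cite{S20}. For every maximal $M$ we embed in $\Star(R)$ a product larger than that of Fontana and Park, and we decide when it is all of $\Star(R)$ (Theorem \ref{th:prod}).

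Section 3 determines, under exactly the hypotheses of \cite[Theorem 2.18]{FP}, when the glueing map is onto. This happens if and only if the identity operation is glued, and we translate this into conditions on the rings (Theorem \ref{th:onto}).

Section 4 characterizes the pullbacks with $M$ maximal for which $\Star(R)$ is finite (Theorem \ref{th:fin}). If $D$ is infinite, finiteness forces $T_M$ to be a valuation domain, so that Theorem \ref{th:val} lists all the operations. The theorem also covers every pullback of \cite[Theorem 2.18]{FP} in which $D$ is not a field. We do not settle finiteness when $D$ is a field and $k$ is not (Remark \ref{rk:open}).

\bigskip

Let $A$ be a domain with quotient field $K$, and let $\F(A)$ be the set of its nonzero fractional ideals. We write $(E:F):=\{x\in K\mid xF\subseteq E\}$. A \emph{closure operator} is an extensive, order-preserving, idempotent map, and its fixed points are called \emph{closed}. A \emph{fractional star operation} on $A$ is a closure operator $\star$ on $\F(A)$ with $(xE)^\star=xE^\star$ for $0\ne x\in K$. It satisfies $(E^\star F)^\star=(EF)^\star$, and it is a \emph{star operation} if $A^\star=A$. These operations form sets $\FStar(A)\supseteq\Star(A)$, ordered by pointwise inclusion. The identity is denoted by $d_A$, and $\wedge$ denotes pointwise intersection.

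\begin{example}\label{ex:basic}
\textbf{(a)} For $H\in\F(A)$, the map $v(H):I\mapsto (H:(H:I))$ is the largest fractional star operation for which $H$ is closed (cf.\ \cite{HHP}). We put $v_A:=v(A)$. Then $\ast_H:=v_A\wedge v(H)$ is a star operation for which $H$ is closed. The ideal $H$ is \emph{$m$--canonical} if $v(H)=d_A$.

\textbf{(b)} Let $D$ be a subring of a field $k$. Following \cite{P,S21}, let $\Mult(D,k)$ be the set of closure operators $\sigma$ on the nonzero $D$--submodules of $k$ such that $(\lambda W)^\sigma=\lambda W^\sigma$ for $0\neq\lambda\in k$. Let $\Mult_0(D,k)$ consist of those with $D^\sigma=D$. When $k$ is the quotient field of $D$, these are the \emph{semistar} and the \emph{(semi)star} operations on $D$. Each $\sigma$ acts on the nonzero $D$--submodules of any one-dimensional $k$--space, since the choice of a basis does not matter.

\textbf{(c)} If $D$ is a field and $n:=[k:D]\in\{2,3\}$, then $k\setminus\{0\}$ acts transitively on the lines and on the hyperplanes of $k$. Every line is an intersection of hyperplanes. Hence $\Mult(D,k)$ is a chain of $n$ elements, and $\Mult_0(D,k)$ consists of the lowest $n-1$.
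\end{example}

We shall work in three situations, each a special case of the preceding one.

\begin{description}
\item[\PP] $T$ is a domain with quotient field $K$, $M$ is a nonzero proper ideal of $T$, $\varphi:T\to k:=T/M$ is the projection, $D$ is a subring of $k$, and $R:=\varphi^{-1}(D)$.
\item[\PPlus] In addition, $D\neq k$, and $D$ is a domain whose quotient field $L$ lies in $k$. We put $S:=\varphi^{-1}(L)$, so that $M$ is a maximal ideal of $S$.
\item[\PMax] In addition, $M$ is a maximal ideal of $T$.
\end{description}

Situation \PPlus\ is the setting of \cite[Theorem 2.18]{FP}. If $D$ is not a field, then $R$ is a pullback of type \PMax\ inside $S$.

In \PP\ we have $\F(T)\subseteq\F(R)$, and $ITM=IM\subseteq I$ for $I\in\F(R)$. If $\ast\in\Star(R)$ and $J\in\F(T)$, then $J^\ast$ is a $T$--module. So $\ast$ restricts to an operation $\ast_\iota\in\FStar(T)$. For $\star\in\FStar(T)$ we put $I^{\star^\iota}:=(IT)^\star$. We denote by $\FStar(T;M)$ and $\Star(T;M)$ the sets of operations for which $M$ is closed; for these, $T^\star\subseteq(M:M)$.

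We call $I\in\F(R)$ \emph{primitive} if $I(R:I)\not\subseteq M$, that is, if some multiple $xI$ is an ideal of $R$ not contained in $M$. A maximal ideal $M$ of a domain $A$ satisfies the \emph{trace condition} in $A$ if $J(A:J)\not\subseteq M$ for every $J\in\F(A)$ such that $J_M$ is principal. This is automatic when $A$ is local or Noetherian.

\begin{lemma}\label{le:basic}
\textbf{(a)} In \PPlus\ we have $M=(R:T)$, and $J^{v_R}=(M:(M:J))$ for $J\in\F(T)$. For $\star\in\FStar(T)$, the conditions $M^\star\subseteq R$, $M^\star=M$ and $\star\le(v_R)_\iota$ are equivalent.

\textbf{(b)} In \PPlus, if $I\in\F(R)$ is not primitive, then $IT\subseteq I^{v_R}$.

\textbf{(c)} If $M$ is a nonzero maximal ideal of a domain $A$ and $A_M$ is a valuation domain, then $(M:M)=A$.
\end{lemma}

\begin{proof}
(a) The nonzero elements of $D$ are units of $k$, so $D$ contains no nonzero ideal of $k$. Thus $M=(R:T)$, and $(R:J)=(M:J)$ for each $J\in\F(T)$. Since $(M:J)$ and $M^\star$ are $T$--modules, the other assertions follow.

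(b) We have $(R:I)IT\subseteq MT\subseteq R$.

(c) The ring $(M:M)$ lies in $(MA_M:MA_M)=A_M$, and in $A_N$ for every other maximal ideal $N$.
\end{proof}

We now recall the results of Fontana and Park, in situation \PPlus. For $\ast\in\Star(R)$ and $F\in\F(D)$, put $F^{\ast_\varphi}:=\varphi(\varphi^{-1}(F)^\ast)$. For $\star_D\in\Star(D)$ and $I\in\F(R)$, put
$$I^{\star_D^\varphi}:=\bigcap\left\{x^{-1}\varphi^{-1}\big(\varphi(xI)^{\star_D}\big)\mid 0\ne x\in(R:I)\right\},\qquad\text{where }(0)^{\star_D}:=(0).$$
The \emph{glueing map} is
$$\Phi:\Star(D)\times\Star(T)\to\Star(R),\qquad\Phi(\star_D,\star_T):=\star_D^\varphi\wedge\star_T^\iota .$$
Let $\Phi'$ be its restriction to $\Star(D)\times\Star(T;M)$. By Lemma \ref{le:basic}(a), $\Star(T;M)$ is the set called $\Star(T;v_R)$ in \cite{FP}.

\begin{theorem}[{\cite[Propositions 2.7, 2.9, 2.14, Theorems 2.12, 2.18]{FP}}]\label{th:FP}
Assume \PPlus.

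\textbf{(a)} The map $\ast\mapsto\ast_\varphi$ sends $\Star(R)$ onto $\Star(D)$, and $\ast\le(\ast_\varphi)^\varphi$.

\textbf{(b)} The map $\Phi'$ is injective. Its image consists of the operations $\ast$ with $T^\ast=T$ and $\ast=\Phi(\ast_\varphi,\ast_\iota)$, and its inverse there is $\ast\mapsto(\ast_\varphi,\ast_\iota)$.
\end{theorem}

\section{Patching star operations}

We begin in situation \PP. Fix $\star\in\FStar(T)$ with $M^\star\subseteq R$. For each $\star$--closed $J\in\F(T)$, consider the $k$--module $V(J):=J/(JM)^\star$ and the projection $\pi_J:J\to V(J)$. If $J'$ is also $\star$--closed, each $x\in(J':J)$ induces a $k$--linear map $\bar x:V(J)\to V(J')$. We call a $D$--submodule $W$ of $V(J)$ \emph{dense} if $(\pi_J^{-1}(W)T)^\star=J$.

A \emph{residual closure} for $\star$ is a family $c=(c_J)$, indexed by the $\star$--closed $J$, where $c_J$ is a closure operator on the dense submodules of $V(J)$ and:
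\begin{itemize}
\item[(C1)] if $x\in(J':J)$, if $W\subseteq V(J)$ and $W'\subseteq V(J')$ are dense, and if $\bar xW\subseteq W'$, then $\bar x\,c_J(W)\subseteq c_{J'}(W')$;
\item[(C2)] $c_J(W)=V(J)$ for each dense $k$--submodule $W$;
\item[(C3)] the submodule $R/M^\star$ of $V(T^\star)=T^\star/M^\star$ is closed.
\end{itemize}

\begin{theorem}\label{th:patch}
Assume \PP. The star operations on $R$ correspond bijectively to the pairs $(\star,c)$, where $\star\in\FStar(T)$, $M^\star\subseteq R$, and $c$ is a residual closure for $\star$. The operation $\ast$ attached to $(\star,c)$ is given by
\begin{equation}\label{eq:patch}
I^\ast=\pi_J^{-1}\big(c_J(\pi_J(I))\big),\qquad J:=(IT)^\star,
\end{equation}
and it satisfies $\ast_\iota=\star$.
\end{theorem}

\begin{proof}
\claim{1}{Formula \eqref{eq:patch} defines a star operation, from which $(\star,c)$ can be recovered.}
The module $\pi_J(I)$ is dense, and $I\subseteq I^\ast\subseteq J$. Hence $(I^\ast T)^\star=J$, and $\ast$ is idempotent because $c_J$ is.

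Suppose that $xI\subseteq I'$, and put $J':=(I'T)^\star$. Then $xJ\subseteq J'$ and $\bar x\pi_J(I)\subseteq\pi_{J'}(I')$, so (C1) gives $xI^\ast\subseteq I'^\ast$. It follows that $\ast$ preserves inclusions and commutes with multiplication by nonzero elements. By (C3), $R^\ast=R$.

By (C2), $I^\ast=I^\star$ for $I\in\F(T)$. Finally, $c_J(W)=\pi_J(\pi_J^{-1}(W)^\ast)$ for each dense $W\subseteq V(J)$.

\claim{2}{Every $\ast\in\Star(R)$ has the form \eqref{eq:patch}.}
Put $\star:=\ast_\iota$, so that $M^\star\subseteq R^\ast=R$. If $J$ is $\star$--closed and $W\subseteq V(J)$ is dense, then $\pi_J^{-1}(W)^\ast\subseteq J$, and we define $c_J(W):=\pi_J(\pi_J^{-1}(W)^\ast)$. This is a closure operator.

Condition (C1) holds because $xH\subseteq H'$ implies $xH^\ast\subseteq H'^\ast$. Condition (C2) holds because the preimage of a $k$--submodule is a $T$--module, and (C3) because $R^\ast=R$.

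Given $I\in\F(R)$, put $J:=(IT)^\star$. Then $(JM)^\star=(IM)^\ast\subseteq I^\ast$. Therefore $I^\ast=(I+(JM)^\star)^\ast$, which is \eqref{eq:patch}.
\end{proof}

Theorem \ref{th:patch} reduces the problem to the residue ring. The reduction becomes an explicit list when the modules $V(J)$ are small. \emph{For the rest of this section we assume} \PMax.

For $J\in\F(T)$ put $\ov J:=J/JM$, a vector space over $k$. Each $x\in(J':J)$ induces a linear map $\bar x:\ov J\to\ov{J'}$. For a $D$--submodule $W$ of $\ov J$, let $H(W)\in\F(R)$ be its preimage in $J$. If $W$ spans $\ov J$, then $H(W)T=J$. Every $I\in\F(R)$ arises in this way, from $J=IT$ and $W=I/IM$.

We say that $J$ and $J'$ are \emph{$M$--equivalent}, and write $J\approx J'$, if there are $x\in(J':J)$ and $y\in(J:J')$ such that $\bar x$ and $\bar y$ are bijective. The class of $J$ is denoted by $[J]$.

\begin{lemma}\label{le:fibre}
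Let $J\in\F(T)$.

\textbf{(a)} $J\approx T$ if and only if $J(T:J)\not\subseteq M$.

\textbf{(b)} If $W$ spans $\ov J$, then $H(W)$ is primitive if and only if there is $x\in(T:J)$ such that $\bar x:\ov J\to k$ is bijective and $\bar xW\subseteq D$.

\textbf{(c)} If $\dim\ov J\ge n\geq 1$, then $\dim\ov{J'}=n$ for some $J'\in\F(T)$. The ring $T_M$ is a valuation domain if and only if $\dim\ov{J'}\le1$ for all $J'\in\F(T)$.

\textbf{(d)} All $J'\in\F(T)$ with $J'\neq J'M$ are $M$--equivalent to $T$ if and only if $T_M$ is a valuation domain and $M$ satisfies the trace condition in $T$.
\end{lemma}

\begin{proof}
Suppose that $xJ\subseteq T$ and $xJ\not\subseteq M$. Then $xJ+M=T$, so $xJ\cap M=xJM$ and $\bar x$ is bijective. Any $y\in J\setminus JM$ then gives a bijection $\bar y:k\to\ov J$. This proves the nontrivial half of (a). It also proves (b), because $xH(W)\subseteq R$ means that $xJ\subseteq T$ and $\bar xW\subseteq D$.

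For the first part of (c), let $J'$ be generated by $n$ elements of $J$ that are independent modulo $JM$. Next, $\ov{J'}=J'_M/MJ'_M$. If $T_M$ is a valuation domain, this space has dimension $1$ when $J'_M$ is principal and $0$ otherwise. If $T_M$ is not a valuation domain, choose $a,b\in T$ neither of which divides the other in $T_M$; then $J'=aT+bT$ gives dimension $2$. Statement (d) follows from these remarks and (a).
\end{proof}

Suppose that $T_M$ is a valuation domain. For $\star\in\Star(T;M)$ put
$$\X_\star:=\{J\in\F(T)\mid J\neq JM,\ \text{ and both $J$ and $JM$ are $\star$--closed}\}.$$
For $J\in\X_\star$ the space $\ov J$ is a line. Write $J\preceq J'$ if $\bar x\neq0$ for some $x\in(J':J)$. This is a preorder, and it induces a partial order on $X_\star:=\X_\star/\!\approx$. The class $[T]$ is the least element of $X_\star$. If $\star_1\le\star_2$, then $X_{\star_2}\subseteq X_{\star_1}$. All these ordered sets depend only on $T$ and $M$.

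\begin{theorem}\label{th:val}
Assume \PMax, with $T_M$ a valuation domain. The star operations on $R$ correspond bijectively to the pairs $(\star,f)$, where $\star\in\Star(T;M)$ and
$$f:X_\star\to\Mult(D,k)\ \text{ is order-preserving},\qquad f([T])\in\Mult_0(D,k).$$
For $I\in\F(R)$ and $J:=(IT)^\star$, the operation attached to $(\star,f)$ is given by
$$I^\ast=J\ \text{ if }J\notin\X_\star,\qquad I^\ast/JM=\big((I+JM)/JM\big)^{f([J])}\ \text{ if }J\in\X_\star .$$
Moreover, $\ast_1\le\ast_2$ if and only if $\star_1\le\star_2$ and $f_1\le f_2$ on $X_{\star_2}$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:basic}(a) and (c), the operations $\star$ of Theorem \ref{th:patch} are those of $\Star(T;M)$. Let $J$ be $\star$--closed. Since $\dim\ov J\le1$, either $V(J)=0$ or $J\in\X_\star$. In the second case $V(J)=\ov J$, and the dense submodules are the nonzero ones. So a residual closure consists of one closure operator $c_J$ for each $J\in\X_\star$, and (C2) is automatic.

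Condition (C1) with $J=J'$ and $x\in T\setminus M$ gives $\lambda c_J(W)\subseteq c_J(\lambda W)$ for all $0\ne\lambda\in k$. Applying this to $\lambda^{-1}$ gives equality, so $c_J\in\Mult(D,k)$. Granted this, (C1) is vacuous when $\bar x=0$, and it reads $c_J\le c_{J'}$ when $\bar x\ne0$. Condition (C3) says that $c_T\in\Mult_0(D,k)$. This proves the correspondence, with $f([J])=c_J$.

The conditions stated for $\ast_1\le\ast_2$ are clearly necessary. Assume them, let $I$ be $\ast_2$--closed, and put $J:=(IT)^{\star_2}$. If $J\notin\X_{\star_2}$, then $I=J$, which is $\star_1$--closed. Otherwise $JM\subsetneq I\subseteq J$, so $IT=J\in\X_{\star_1}$. The module $I/JM$ is closed under $f_2([J])$, hence under $f_1([J])$. In both cases $I$ is $\ast_1$--closed.
\end{proof}

We now drop the hypothesis on $T_M$. For $\ast\in\Star(R)$, $J\in\F(T)$ and a $D$--submodule $W$ of $\ov J$, put
$$\gamma_J(W):=(H(W)^\ast\cap J)/JM .$$
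Then $\gamma_J$ is a closure operator. Since $xH(W)\subseteq H(\bar xW)$, we have
\begin{equation}\label{eq:gamma}
\bar x\,\gamma_J(W)\subseteq\gamma_{J'}(\bar xW)\qquad\text{for }x\in(J':J).
\end{equation}
In particular $\gamma_T$ defines an element $\ast_k$ of $\Mult_0(D,k)$, which extends $\ast_\varphi$. In the other direction, for $\sigma\in\Mult_0(D,k)$ and $\star\in\FStar(T;M)$, put
$$\Psi(\sigma,\star):=\star^\iota\wedge\bigwedge\left\{v(\varphi^{-1}(W))\mid W=W^\sigma\ne k\right\}.$$
This is a star operation on $R$, because the term $W=D$ is $v_R$.

\begin{theorem}\label{th:prod}
Assume \PMax. The map
$$\Psi:\Mult_0(D,k)\times\FStar(T;M)\to\Star(R)$$
is an order embedding, with left inverse $\ast\mapsto(\ast_k,\ast_\iota)$. It is an isomorphism if and only if $T_M$ is a valuation domain and $M$ satisfies the trace condition in $T$.
\end{theorem}

\begin{proof}
Both maps preserve order. Put $\ast:=\Psi(\sigma,\star)$. Below, $H:=\varphi^{-1}(W)$ with $W=W^\sigma\ne k$.

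\claim{1}{Let $I\in\F(R)$ and $J:=IT$. If $I=J$, or if $J(T:J)\subseteq M$, then $I^\ast=J^\star$. In particular, $\ast_\iota=\star$.}
Let $x\in(H:I)$. Then $xJ\subseteq T$, and in fact $xJ\subseteq M$. In the second case this is the hypothesis, and in the first it holds because $\varphi(xJ)$ is an ideal of $k$ contained in $W$. So $(H:I)=(M:J)$, and $I^{v(H)}\supseteq(M:(M:J))\supseteq J^\star$.

\claim{2}{$\ast_k=\sigma$.}
Let $I=\varphi^{-1}(W')$ with $W'\ne0$. Then $IT=T$, and $(H:I)=\{x\in T\mid\varphi(x)W'\subseteq W\}$. Hence $y\in T$ lies in $I^\ast$ if and only if $\varphi(y)$ lies in every module $\lambda^{-1}W$ containing $W'$, where $0\neq\lambda\in k$ and $W=W^\sigma\neq k$. This means that $\varphi(y)\in W'^\sigma$.

\smallskip
Suppose that $T_M$ is a valuation domain and that the trace condition holds. By Lemma \ref{le:fibre}(d), each $X_\star$ is a single point. So, by Theorem \ref{th:val}, a star operation $\ast$ is determined by $\ast_\iota$ and $f([T])=\ast_k$, and $\Psi$ is onto.

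Otherwise there is $J\neq JM$ with $J(T:J)\subseteq M$. Let $W$ be the $D$--span of a basis of $\ov J$, so that $H(W)\ne J$. By Claim 1, every operation in the image of $\Psi$ sends $H(W)$ to $J^\star$. Thus $d_R$ is not in the image.
\end{proof}

\begin{example}\label{ex:dedekind}
Let $T$ be a Dedekind domain or a valuation domain. Each $J\in\F(T)$ is an intersection of multiples of $M$, so $\FStar(T;M)=\{d_T\}$. Theorem \ref{th:prod} gives $\Star(R)\cong\Mult_0(D,k)$. For valuation domains this recovers the descriptions in \cite{P,HMP14,S20} mentioned in the introduction.

In particular, for every domain $D$ with quotient field $L\neq D$, the star operations on $D+XL[X]$ correspond to the (semi)star operations on $D$. Let $D$ be a principal ideal domain with exactly two maximal ideals $P$ and $Q$. Up to multiples, the nonzero submodules of $L$ are $D$, $D_P$, $D_Q$ and $L$, and any subset of $\{D_P,D_Q\}$ may be declared closed. So $D+XL[X]$ has four star operations, only one of which is glued.
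\end{example}

\begin{example}\label{ex:Y}
Let $D$ have quotient field $L\neq D$. Let $A$ be the localization of $L[Z]$ at the complement of $(Z)\cup(Z-1)$, and put $T:=A+YL(Z)[[Y]]$. Its maximal ideals are $M:=ZT$ and $N:=(Z-1)T$. Here $k=L$, and $T_M$ is a valuation domain. Up to multiples, the fractional ideals of $T$ are $T$, $T_M$, $T_N$ and $L(Z)[[Y]]$.

By Example \ref{ex:dedekind}, $T$ has four star operations, and the principal ideal $M$ is closed for all of them. For the two that do not close $T_M$, the set $X_\star$ is a point. For the other two it is the chain $[T]<[T_M]$, since $(T:T_M)=YL(Z)[[Y]]$. Therefore
$$|\Star(R)|=2a+2b,$$
where $a$ is the number of (semi)star operations on $D$, and $b$ is the number of pairs $\sigma\le\tau$ of semistar operations with $D^\sigma=D$. If $D$ is a discrete valuation domain of dimension one, then $R$ has six star operations, four of which are glued.
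\end{example}

\section{Glued star operations}

We return to situation \PPlus, where $M$ need not be maximal in $T$. Recall that $D$ is \emph{conducive} \cite{DF} if every $D$--submodule of $L$ other than $L$ is a fractional ideal.

\begin{theorem}\label{th:onto}
Assume \PPlus. The following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is onto.
\item[(ii)] $\Phi':\Star(D)\times\Star(T;M)\to\Star(R)$ is an order isomorphism.
\item[(iii)] $d_R$ lies in the image of $\Phi$.
\item[(iv)] Every $I\in\F(R)$ is primitive or is a $T$--module.
\item[(v)] $M$ satisfies the trace condition in $S$, and one of the following holds:
\begin{itemize}
\item[$(\alpha)$] $D$ is conducive and not a field, and $S_M$ is a valuation domain;
\item[$(\beta)$] $D$ is a field, and any two nonzero $R_M$--submodules of $K/R_M$ have nonzero intersection.
\end{itemize}
\end{itemize}
These conditions imply $T=(M:M)$. In situation \PMax\ they are also equivalent to:
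\begin{itemize}
\item[(vi)] $T_M$ is a valuation domain, $M$ satisfies the trace condition in $T$, and either $D$ is conducive with $L=k$, or $D$ is a field with $[k:D]=2$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii) are trivial. If $I$ is not primitive, every term in the definition of $I^{\star_D^\varphi}$ has the form $x^{-1}M$ and contains $IT$. So every glued operation sends $I$ to a module containing $IT$. This gives (iii)$\Rightarrow$(iv).

\claim{1}{Assume \textup{(iv)}. If $D$ is not a field, then $L=k$ and $D$ is conducive. If $D$ is a field, then $[k:D]=2$.}
Let $W\ne k$ be a $D$--submodule of $k$ containing $1$. Then $H:=\varphi^{-1}(W)$ is not a $T$--module, so $xH\subseteq R$ and $xH\not\subseteq M$ for some $x$. As $1\in H\subseteq T$, we have $x\in R\setminus M$. Hence $W\subseteq\varphi(x)^{-1}D$ is a fractional ideal of $D$. If $D\ne L$, apply this to $W=L$ and to the submodules of $L$ containing $1$. If $D=L$, apply it to $W=L+L\theta$ with $\theta\in k\setminus L$.

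\claim{2}{In situation \PMax, \textup{(iv)} and \textup{(vi)} are equivalent.}
Assume (iv), let $J\ne JM$, and let $W$ be the $D$--span of a basis of $\ov J$. Then $H(W)$ is not a $T$--module, so it is primitive, and $J\approx T$ by Lemma \ref{le:fibre}(a),(b). Now (vi) follows from Lemma \ref{le:fibre}(d) and Claim 1.

Assume (vi), and suppose that $I\neq J:=IT$. Then $W:=I/JM$ is a proper spanning submodule of $\ov J$. So $J\ne JM$, and some $x\in(T:J)$ induces a bijection $\ov J\to k$. The hypothesis on $D$ gives $0\neq\lambda\in k$ with $\lambda\bar xW\subseteq D$. Multiply $x$ by a preimage of $\lambda$; then Lemma \ref{le:fibre}(b) shows that $I$ is primitive.

\claim{3}{Conditions \textup{(iv)} and \textup{(v)} are equivalent, and they imply $T=(M:M)$.}
Suppose first that $D$ is not a field. Condition (iv) forces $T=S$ by Claim 1. So does (v), because then $T\subseteq(M:M)=S$ by Lemma \ref{le:basic}(c). The assertion now follows from Claim 2 and Lemma \ref{le:basic}(c).

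Suppose that $D$ is a field, so that $S=R$. We localize at the maximal ideals of $R$. The modules $T$ and $R$ agree at those other than $M$, and $T_M\neq R_M$. Hence $I\in\F(R)$ is a $T$--module if and only if $I_M$ is a $T_M$--module, and this fails if $I_M$ is principal over $R_M$. On the other hand, $I_M$ is principal whenever $I$ is primitive.

Assume (iv). The trace condition follows from these remarks. Let $y\in K\setminus R_M$ and $I:=R+Ry$. If $I_M$ is principal, then $I_M=yR_M$ and $y^{-1}\in MR_M$, so $T_M\subseteq I_M$. If not, $I$ is a $T$--module containing $1$, and again $T_M\subseteq I_M$. Thus every nonzero submodule of $K/R_M$ contains $T_M/R_M$, which gives $(\beta)$.

Assume (v). The $D$--vector space $(M:M)/R$ embeds in $K/R_M$ and contains $T/R\ne0$. By $(\beta)$ it has dimension one. So $T=(M:M)$, and the simple module $T_M/R_M$ lies in every nonzero submodule of $K/R_M$. Let $I\in\F(R)$. If $I_M$ is principal, then $I$ is primitive by the trace condition. Otherwise, for each nonzero $a\in I_M$ we have $a^{-1}I_M\supsetneq R_M$, whence $aT_M\subseteq I_M$. So $I$ is a $T$--module.

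\claim{4}{\textup{(iv)} implies \textup{(ii)}.}
Let $\ast\in\Star(R)$. As $T^\ast\subseteq(M:M)=T$, we can form $\diamond:=\Phi'(\ast_\varphi,\ast_\iota)$. By Theorem \ref{th:FP}(a), $\ast\le\diamond$. If $I$ is a $T$--module, then $I^\diamond\subseteq(IT)^\ast=I^\ast$.

If $I$ is primitive, we may assume that $I\subseteq R$ and $I\not\subseteq M$. Taking $x=1$ in the definition of the lifting, we get
$$I^\diamond\subseteq(I+M)^\ast\cap(IT)^\ast .$$
Since $\varphi(I)$ contains a unit of $k$, we can write $1=j+m$ with $j\in IT$ and $m\in M$. Note that $j\in R$. For $y\in I^\diamond$ we then have
$$yj\in(jI+jM)^\ast\subseteq I^\ast,\qquad ym\in(ITM)^\ast\subseteq I^\ast .$$
So $y\in I^\ast$. Hence $\ast=\diamond$, and $\Phi'$ is onto. By Theorem \ref{th:FP}(b) it is bijective, and both it and its inverse preserve order.
\end{proof}

Fontana and Park showed that the liftings requested by Anderson always exist. We can now say when they are unique.

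\begin{corollary}\label{co:unique}
Assume \PPlus. The projection $\Star(R)\to\Star(D)$ is bijective if and only if the conditions of Theorem \ref{th:onto} hold and $M$ is an $m$--canonical ideal of $T$. In situation \PMax, this happens if and only if $M$ is $m$--canonical in $T$ and either $D$ is conducive with $L=k$, or $D$ is a field with $[k:D]=2$.
\end{corollary}

\begin{proof}
Both $d_R$ and $\Phi(d_D,d_T)$ project to $d_D$, so injectivity implies condition (iii). Under the conditions of Theorem \ref{th:onto}, the projection is that of $\Star(D)\times\Star(T;M)$ onto its first factor, and $v(M)$ is the largest element of $\Star(T;M)$. This proves the first statement.

Now assume \PMax, with $M$ $m$--canonical, so that $(M:M)=T$. If $J\ne JM$, then $(M:J)\subsetneq(M:JM)=(T:J)$, and hence $J(T:J)\not\subseteq M$. By Lemma \ref{le:fibre}(a),(d), the first two requirements of (vi) are automatic.
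\end{proof}

\section{Pullbacks with finitely many star operations}

To produce many star operations we use the operations $\ast_H$ of Example \ref{ex:basic}(a). The next lemma allows us to compare them by linear algebra.

\begin{lemma}\label{le:detect}
Assume \PMax. Let $W\subseteq\ov J$ and $W'\subseteq\ov{J'}$ be spanning $D$--submodules. Suppose that $H(W)$ is not primitive and is $\ast_{H(W')}$--closed. Let $w\in\ov J$ satisfy $\bar xw\in W'$ for every $x\in(J':J)$ with $\bar xW\subseteq W'$. Then $w\in W$.
\end{lemma}

\begin{proof}
Put $H:=H(W)$ and $H':=H(W')$, and lift $w$ to $y\in J=HT$. By Lemma \ref{le:basic}(b), $y\in H^{v_R}$. If $x\in(H':H)$, then $xJ\subseteq J'$ and $\bar xW\subseteq W'$, so $xy\in H'$. Thus $y\in H^{v_R}\cap(H':(H':H))=H$.
\end{proof}

The subspaces $L+Ls$ in the next proof have been used before to count star operations on pseudo-valuation domains and Noetherian domains; see, for instance, \cite{S21b}.

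\begin{proposition}\label{pr:val}
Assume \PPlus, and suppose that $\Star(R)$ is finite.

\textbf{(a)} If $D$ is not a field, then $L=k$ and $T_M$ is a valuation domain.

\textbf{(b)} If $D$ is a field and $k$ is an infinite field, then $[k:D]\le3$ and $T_M$ is a valuation domain.
\end{proposition}

\begin{proof}
\claim{1}{Assume \PMax, with $T_M$ not a valuation domain. There are $J\in\F(T)$, a two-dimensional commutative $k$--algebra $A=k[u]$, and an identification $\ov J=A$ under which each $x\in(J:J)$ acts as multiplication by an element of $A$.}
By Lemma \ref{le:fibre}(c), choose $J$ with $\dim\ov J=2$. The image of $(J:J)$ in $\operatorname{End}_k(\ov J)$ is commutative, so it centralizes some nonscalar endomorphism $u$. In dimension two such a $u$ is cyclic. Hence its centralizer is $k[u]$, and $\ov J$ is free of rank one over $k[u]$.

\smallskip
For this $J$ and any spanning $W$, the ideal $H(W)$ is not primitive, by Lemma \ref{le:fibre}(b).

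\smallskip
(a) It suffices to show that $S_M$ is a valuation domain, for then $T\subseteq(M:M)=S$. So we may replace $T$ by $S$ and assume that $L=k$.

Suppose that $T_M$ is not a valuation domain, and take $J$ and $A$ from Claim 1. After multiplying $u$ by a nonzero element of $D$, we may assume that $u^2\in D+Du$. Let $p$ be a nonzero nonunit of $D$. Then the modules
$$W_n:=D+Dp^nu\qquad(n\ge0)$$
form a strictly decreasing chain of subrings of $A$, each of which spans $A$.

Let $m>n$. If $a\in A$ and $aW_m\subseteq W_n$, then $a\in W_n$, and so $aW_n\subseteq W_n$. If $H(W_m)$ were $\ast_{H(W_n)}$--closed, Lemma \ref{le:detect} would therefore give $W_n\subseteq W_m$, which is false. So the operations $\ast_{H(W_n)}$ are pairwise distinct, a contradiction.

\smallskip
(b) Here $D=L$. If the conclusion fails, we are in one of two cases.
\begin{itemize}
\item[(I)] $[k:L]\ge4$. Put $J:=T$, $A:=k$ and $Y:=L$.
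\item[(II)] $L$ is infinite and $T_M$ is not a valuation domain. Take $J$ and $A$ from Claim 1, and put $Y:=k$.
\end{itemize}
For $s\in A\setminus Y$, the module $W_s:=L+Ls$ is a proper spanning submodule of $\ov J=A$. By Lemma \ref{le:fibre}(b), $H(W_s)$ is not primitive. Call $s,t\in A$ \emph{unrelated} if $1,s,t,st$ are linearly independent over $L$.

\claim{2}{If $s,t\in A\setminus Y$ are unrelated, then $\ast_{H(W_s)}\ne\ast_{H(W_t)}$.}
If $a\in A$ and $aW_t\subseteq W_s$, then $a\in L+Ls$ and $at\in L+Ls$, which forces $a=0$. Since $W_t\ne A$, Lemma \ref{le:detect} shows that $H(W_t)$ is not $\ast_{H(W_s)}$--closed.

\claim{3}{Given $s_1,\dots,s_n\in A\setminus Y$, some $t\in A\setminus Y$ is unrelated to all of them.}
If $L$ is finite, we are in case (I). An element related to $s_i$ has the form $(\alpha+\beta s_i)/(\gamma+\delta s_i)$ with coefficients in $L$. These elements are finite in number, while $k$ is infinite.

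Let $L$ be infinite. Each $s_i$ is unrelated to some $t_i\in A$. In case (II), take any $t_i\in k\setminus L$. In case (I), take $t_i=s_i^2$ if $[L(s_i):L]\ge4$, and any $t_i\notin L(s_i)$ otherwise. Let $U$ be the $L$--span of $s_1,t_1,\dots,t_n$. The elements of $U$ related to $s_i$ are defined by the vanishing of minors, so they form a proper Zariski closed subset of $U$. So does $U\cap Y$. Since $L$ is infinite, these finitely many sets do not cover $U$.

\smallskip
Claims 2 and 3 produce infinitely many star operations, a contradiction.
\end{proof}

When $k$ is finite, $T_M$ need not be a valuation domain, and the following condition takes its place.

\begin{proposition}\label{pr:classes}
Assume \PMax. If $\Star(R)$ is finite, then $\F(T)$ has finitely many $M$--equivalence classes.
\end{proposition}

\begin{proof}
The ideals with $\ov J=0$ form a single class. Consider the ideals $J\not\approx T$ with $0<\dim\ov J<\infty$. For each of them, let $W_J$ be the $D$--span of a basis of $\ov J$. Then $W_J$ contains no nonzero $k$--subspace, and $H_J:=H(W_J)$ is not primitive, by Lemma \ref{le:fibre}(a),(b).

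\smallskip\noindent\textbf{Claim.} \textsl{If $\ast_{H_J}=\ast_{H_{J'}}$, then $J\approx J'$.}\par
By Lemma \ref{le:detect}, the common kernel of the maps $\bar x$, for $x\in(J':J)$, lies in $W_J$. It is therefore zero. The same holds with $J$ and $J'$ exchanged.

Put $B:=(J:J)\cap(J':J')$ and $E:=\ov J\oplus\ov{J'}$. The products $xy$, with $x\in(J':J)$ and $y\in(J:J')$, lie in $B$. By the previous paragraph, no nonzero vector of $E$ is killed by all of them.

The image $\ov B$ of $B$ in $\operatorname{End}_k(E)$ is a finite-dimensional commutative algebra. Write it as a product of local rings $e_i\ov B$, and lift each idempotent $e_i$ to $b_i\in B$. The maximal ideal of $e_i\ov B$ is nilpotent, so it kills a nonzero vector of $e_iE$. Hence there are $x_i\in(J':J)$ and $y_i\in(J:J')$ such that $x_iy_i$ maps to a unit of $e_i\ov B$.

Put $x:=\sum b_ix_i\in(J':J)$ and $y:=\sum b_iy_i\in(J:J')$. Then $xy$ has the same image as $x_iy_i$ in each $e_i\ov B$. So it acts bijectively on $E$, and $\bar x$ and $\bar y$ are bijective.

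\smallskip
Thus there are finitely many classes with $\dim\ov J<\infty$. As $\dim\ov J$ depends only on the class of $J$, Lemma \ref{le:fibre}(c) shows that no $\ov J$ has infinite dimension.
\end{proof}

\begin{theorem}\label{th:fin}
Assume \PPlus, and suppose that $M$ is maximal in $T$ or that $D$ is not a field. Then $\Star(R)$ is finite if and only if one of the following holds.
\begin{itemize}
\item[(a)] $D$ is not a field, $L=k$, $T_M$ is a valuation domain, and $\Star(T;M)$ is finite. Moreover, $D$ has finitely many (semi)star operations if $M$ satisfies the trace condition in $T$, and finitely many semistar operations if it does not.
\item[(b)] $D$ is an infinite field, $[k:D]\le3$, $T_M$ is a valuation domain, and $\Star(T;M)$ is finite.
\item[(c)] $k$ is finite, $\FStar(T;M)$ is finite, and $\F(T)$ has finitely many $M$--equivalence classes.
\end{itemize}
In cases \textup{(a)} and \textup{(b)},
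$$|\Star(R)|=\sum_{\star\in\Star(T;M)}\big|\{f:X_\star\to\Mult(D,k)\text{ order-preserving}\mid D^{f([T])}=D\}\big| .$$
Under the trace condition this number equals $a\cdot|\Star(T;M)|$, where $a$ is the number of (semi)star operations on $D$ in case \textup{(a)}, and $a=[k:D]-1$ in case \textup{(b)}.
\end{theorem}

\begin{proof}
Suppose that $\Star(R)$ is finite. By Proposition \ref{pr:val}(a), we are in situation \PMax. By Theorem \ref{th:prod}, the sets $\FStar(T;M)$ and $\Mult_0(D,k)$ are finite. If $D$ is a field, Propositions \ref{pr:val}(b) and \ref{pr:classes} give (b) or (c).

If $D$ is not a field, it only remains to consider the case where the trace condition fails. Then $X_{d_T}$ has more than one point. For each semistar operation $\sigma$ on $D$, let $f$ send $[T]$ to the identity and all other points to $\sigma$. By Theorem \ref{th:val}, these maps give distinct star operations on $R$. So (a) holds.

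We turn to the converse.

\claim{1}{If $T_M$ is a valuation domain, then $|X_{d_T}|\le|\Star(T;M)|$.}
For $J\ne JM$ put $\star_J:=v(M)\wedge v(JM)$. This lies in $\Star(T;M)$ by Lemma \ref{le:basic}(c), and $JM$ is $\star_J$--closed. It suffices to prove that $\star_J=\star_{J'}$ implies $J'\preceq J$, since symmetry then gives $J\approx J'$.

The ideal $J'M$ is $\star_J$--closed and does not contain $J'$. So there are $E\in\{T,J\}$ and $x\in K$ with
$$xJ'M\subseteq EM,\qquad xJ'\not\subseteq EM .$$
At each maximal ideal $N\ne M$ of $T$ we get $xJ'_N\subseteq E_N$. The ideals $xJ'_M$ and $E_M$ are principal and $(MT_M:MT_M)=T_M$, so $xJ'_M\subseteq E_M$ as well. Thus $xJ'\subseteq E$, and $J'\preceq E\preceq J$.

\smallskip
In case (a) with the trace condition, $\Star(R)$ is finite by Theorem \ref{th:prod}. In the rest of case (a), and in case (b), the set $\Mult(D,k)$ is finite (see Example \ref{ex:basic}(c)). Each $X_\star\subseteq X_{d_T}$ is finite by Claim 1, so Theorem \ref{th:val} applies. The two formulas come from the same theorems.

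\claim{2}{In case \textup{(c)}, $\Star(R)$ is finite.}
By Lemma \ref{le:fibre}(c), every $\ov J$ is a finite set. Let $\ast\in\Star(R)$ and $I\in\F(R)$, and put $J:=(IT)^\ast$. Then $JM\subseteq I^\ast\subseteq J$, so
$$I^\ast/JM=\gamma_J\big((I+JM)/JM\big).$$
Hence $\ast$ is determined by $\ast_\iota$ and the operators $\gamma_J$.

Suppose that $J\approx J'$ by means of $x$ and $y$. The permutation $\bar y\bar x$ of $\ov J$ has finite order $n$. After replacing $y$ by $y(xy)^{n-1}$ we have $\bar y=\bar x^{-1}$. Then \eqref{eq:gamma} gives $\gamma_{J'}(\bar xW)=\bar x\gamma_J(W)$. So $\ast$ is determined by $\ast_\iota$ and by one operator $\gamma_J$ for each class. There are finitely many choices for these data.
\end{proof}

We give two applications. The first removes the Pr\"ufer hypothesis from the reduction to $R/P$ used in \cite{HMP14,S20}.

\begin{corollary}
Let $P$ be a nonzero nonmaximal prime of a domain $R$, with $P=PR_P$. Then $\Star(R)$ is finite if and only if $R_P$ is a valuation domain and $R/P$ has finitely many (semi)star operations. In that case $\Star(R)$ is isomorphic to the ordered set of these operations.
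\end{corollary}

\begin{proof}
Apply Theorem \ref{th:fin} and Example \ref{ex:dedekind} to $T=R_P$ and $M=P$.
\end{proof}

In the second, sufficiency also follows from \cite{S21}; the point is the necessity.

\begin{corollary}
Assume \PMax, with $T$ local Noetherian and $k$ finite. Then $\Star(R)$ is finite if and only if $\dim T=1$ and the integral closure $T'$ of $T$ is a finite $T$--module.
\end{corollary}

\begin{proof}
By Nakayama's lemma, $M$--equivalence is isomorphism. A fractional star operation is determined by the isomorphism classes that it closes. So condition (c) of Theorem \ref{th:fin} says that $T$ has finitely many isomorphism classes of ideals.

If this holds, the number of generators of $M^n$ is bounded, so $\dim T=1$. Distinct module-finite overrings are not isomorphic as modules, so there are finitely many of them, and $T'$ is finite.

Conversely, under these conditions $T'$ is a semilocal Dedekind domain, hence a principal ideal domain. Each nonzero ideal of $T$ is isomorphic to some $J$ with $JT'=T'$. Then $(T:T')\subseteq J\subseteq T'$, and $T'/(T:T')$ is a finite set.
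\end{proof}

\begin{example}
\textbf{(a)} Let $D$ be a one-dimensional discrete valuation domain with quotient field $k$, and let $T:=k[[X^2,X^3]]$. Both $D$ and $T$ have only one star operation, $T$ being Gorenstein of dimension one. Nevertheless, by Theorem \ref{th:fin}, $R=D+X^2k[[X]]$ has infinitely many.

\textbf{(b)} Both alternatives in Theorem \ref{th:fin}(a) are needed. Let $D$ be a valuation domain with principal maximal ideal and infinitely many primes. It has one (semi)star operation and infinitely many semistar operations. So $D+XL[X]$ has exactly one star operation, whereas the ring $R$ of Example \ref{ex:Y} has infinitely many.
\end{example}

Our last example shows that Proposition \ref{pr:val}(a), and with it Theorem \ref{th:fin}, does not extend to all pullbacks of type \PP\ in which $D$ is a domain.

\begin{example}
Let $D$ be a complete one-dimensional discrete valuation domain with quotient field $L$. Put
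$$M:=LX^2+DX^3+X^4L[[X]],\qquad R:=D+M,\qquad T:=D+X^2L[[X]].$$
This is a pullback of type \PP\ with $D\neq k$ and $M=(R:T)$, but $L$ does not embed in $k$ over $D$. The ring $R_M=TR_M=L[[X^2,X^3]]$ is not a valuation domain. We claim that $R$ has only one star operation.

Let $\lambda:L((X))\to L/D$ send a series to its coefficient of $X^3$, taken modulo $D$. Testing against $1$, $X^3$ and $LX^j$ for $j=2$ and $j\ge4$ shows that $R=\{g\mid\lambda(gR)=0\}$. Hence $(R:I)=\{g\mid\lambda(gI)=0\}$ for $I\in\F(R)$.

Let $y\notin I$. Choose $n$ with $X^nL[[X]]\subseteq I$ and $I+Dy\subseteq X^{-n}L[[X]]$, and put $U:=X^{-n}L[[X]]/X^nL[[X]]$. Since $L/D$ is an injective cogenerator over $D$, some $D$--linear map $U\to L/D$ vanishes on $I$ but not on $y$. Since $D$ is complete, $\operatorname{Hom}_D(L,L/D)=L$, so this map lifts to an $L$--linear form on $U$. It therefore has the form $z\mapsto\lambda(gz)$ for some $g\in L((X))$. Then $g\in(R:I)$ and $gy\notin R$, so $y\notin I^{v_R}$. Thus $v_R=d_R$.
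\end{example}

\begin{remark}\label{rk:open}
Theorems \ref{th:patch} and \ref{th:onto} apply to every pullback of type \PPlus. Theorem \ref{th:fin} omits those in which $D$ is a field and $k$ is not. On taking $T=(M:M)$, one sees that this case contains the finiteness problem for all one-dimensional local Noetherian domains for which $(M:M)/M$ is not a field. We have no general criterion there.
\end{remark}

\end{document}
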